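\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}

\title{Homotopy Spheres from Roll-Spun Montesinos Knots: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kuhrman's theorem that the double cover of $S^4$ branched over the roll-spin of the Montesinos knot $K(2,3,|6s+1|)$ is a homotopy sphere. The longitude is read from a knot diagram as a product of six involutions, and a few lines of algebra then show that the fundamental group vanishes. The argument is the same for every integer $s$ and uses no hyperbolic geometry. We also recover the applications to exotic $\RP^2$-knots and involutions.
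\end{abstract}
\maketitle

\section{Introduction}

Surfaces in $S^4$ can be topologically isotopic without being smoothly isotopic. Finashin, Kreck, and Viro \cite{fkv} found the first examples, in non-orientable genus 10, and Miyazawa \cite{miyazawa} found examples in genus 1. Miyazawa sums the unknotted projective plane $P_+$ of normal Euler number 2 with copies of the roll-spin of the pretzel knot $P(-2,3,7)$. He tells the results apart with an invariant $|\deg|$ from real Seiberg-Witten theory, and proves that they are topologically unknotted by computing their knot groups.

Kuhrman \cite{kuhrman} extended the group computation to an infinite family of knots. For $s\in\Z$, let $K_s=K(2,3,|6s+1|)$ be the Montesinos knot made of the rational tangles
\[
\frac{s}{6s+1},\qquad \frac13,\qquad -\frac12 .
\]
Its branched double cover is the Brieskorn homology sphere $\Sigma(2,3,|6s+1|)$, and $K_1=P(-2,3,7)$. Write $\rho K$ for the roll-spin of a knot $K$. Our purpose is to give a simpler proof of the main theorem of \cite{kuhrman}.

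\begin{theorem}[Kuhrman]\label{thm:spheres}
The branched double cover $\Sigma_2(S^4,\rho K_s)$ is a homotopy 4-sphere for every integer $s$.
\end{theorem}

Two further results of \cite{kuhrman} follow once the known values of $|\deg|$ are supplied.

\begin{theorem}\label{thm:planes}
The $\RP^2$-knot $P_+\#\rho K_s$ is topologically isotopic to $P_+$ and has $|\deg|=|2s+1|$. Thus every positive odd integer is the invariant of a topologically unknotted $\RP^2$.
\end{theorem}

\begin{theorem}\label{thm:involutions}
Every positive odd integer $d$ is the invariant $|\deg|$ of an involution on a homotopy 4-sphere, and of an involution on a homotopy $\CP^2$ that is topologically conjugate to complex conjugation. When $d>1$, neither involution preserves a metric of positive scalar curvature, and neither is smoothly conjugate to a standard involution.
\end{theorem}

The proof of Theorem \ref{thm:spheres} in \cite{kuhrman} describes the cover as a surgery on $\Sigma(2,3,|6s+1|)\times S^1$ and reduces the problem to normal generation by the lifted knot. It then uses the Seifert fibration and a tiling of the hyperbolic plane to find a word for that knot. The non-hyperbolic cases $s=0,-1$ are treated separately, by theorems of Litherland, Zeeman, and Hughes-Kim-Miller. We replace these steps by one Wirtinger calculation. When meridians are made into involutions, a rational tangle involves only a dihedral group. In a dihedral group of twice odd order, there is essentially one way to conjugate one reflection to another. This determines the longitude without any need to follow the individual crossings.

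Several ingredients are borrowed. The group we study is the one Miyazawa computes for $K_1$ in \cite[Theorem 4.40]{miyazawa}. The plan of dividing by a central subgroup and finishing with perfectness is Kuhrman's. The reflection quotients of Montesinos knot groups are classical \cite[Chapter 12]{bz}, and are treated by labelling diagrams in \cite{bbk}. Lemma \ref{lem:tangle} is the usual integer coloring of a rational tangle \cite{kl}, and our word for the longitude is of the kind found in Brink's description of reflection centralizers \cite{brink}. What we add is the resulting computation of the longitude, together with the cancellation in Lemma \ref{lem:collapse}.

Section \ref{sec:covers} expresses the fundamental group of the cover in terms of the classical knot group. Section \ref{sec:groups} contains three short lemmas on involutions. Section \ref{sec:spheres} proves the theorems, and Section \ref{sec:questions} closes with two questions.

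\section{The Roll-Spin and Its Branched Double Cover}\label{sec:covers}

\subsection{Roll-Spun Knots}
Let $K\subseteq S^3$ be a knot with group $\pi K$, meridian $\mu$, and longitude $\lambda$. Removing a small ball centered on $K$ leaves a knotted arc $(D^3,K^\circ)$. The \emph{roll} $\rho$ is the diffeomorphism of this pair that makes one full turn in the direction of $\lambda$ across a collar of the boundary torus of the knot exterior, and is the identity elsewhere. The pair $(S^4,\rho K)$ is the mapping torus of $\rho$ with $(\partial D^3,\partial K^\circ)\times D^2$ glued in \cite{litherland}.

With a basepoint on $\partial D^3$, the roll acts on $\pi K$ as conjugation by $\lambda^{\pm1}$. The gluing kills the circle direction of the mapping torus, so van Kampen's theorem gives the familiar presentation
\[
\pi(\rho K)=\langle\,\pi K\mid \lambda\text{ central}\,\rangle .
\]

\subsection{The Group of the Cover}
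Call an element of a knot group \emph{even} or \emph{odd} according to its linking number with the knot. Parity descends to
\[
H=\langle\,\pi K\mid \mu^2=1,\ \lambda\text{ central}\,\rangle .
\]
Let $H^+$ be the subgroup of even elements. It contains $\lambda$.

\begin{lemma}\label{lem:cover}
If $H^+$ is abelian and $\Sigma_2(S^3,K)$ is an integer homology sphere, then $H\cong\Z/2\Z$ and $\Sigma_2(S^4,\rho K)$ is a homotopy 4-sphere.
\end{lemma}
\begin{proof}
For a 1-knot or 2-knot with group $\pi$, the double cover of the complement has as fundamental group the even subgroup of $\pi$, and filling in the branch set kills $\mu^2$. So the fundamental group of the branched double cover is the even subgroup of $\pi/\langle\langle\mu^2\rangle\rangle$. Applied to $\rho K$, this gives $\pi_1(\Sigma_2(S^4,\rho K))\cong H^+$. Applied to $K$, it shows that $H^+$ is a quotient of the perfect group $\pi_1(\Sigma_2(S^3,K))$. Since $H^+$ is abelian, it is trivial.

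The closed 4-manifold $\Sigma_2(S^4,\rho K)$ is therefore simply-connected, with Euler characteristic $2\chi(S^4)-\chi(S^2)=2$. By Poincar\'e duality it has the homology of $S^4$, so it is a homotopy sphere.
\end{proof}

\section{Dihedral Considerations}\label{sec:groups}

\subsection{Labelled Diagrams}
In any quotient of $H$, the Wirtinger generator of an arc in a diagram of $K$ has square 1, and so does not depend on an orientation. We call it the \emph{label} of the arc. The labels generate the group, and a strand labelled $m$ that passes under an arc labelled $o$ emerges with label $omo$.

If a path along $K$ passes under arcs labelled $o_1,\dots,o_n$, in that order, its \emph{word} is $p=o_1\cdots o_n$. The initial label $m$ and final label $m'$ of the path satisfy
\begin{equation}\label{eq:transport}
mp=pm'.
\end{equation}
The word of a full circuit of $K$ is the blackboard longitude, which is $\lambda$ times a power of the starting label.

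\subsection{Rational Tangles}
The tangle $0/1$ consists of two horizontal strings. A half twist of the two right ends changes the tangle $\beta/\alpha$ to $(\beta\pm\alpha)/\alpha$, and a half twist of the two bottom ends changes it to $\beta/(\alpha\pm\beta)$. Every rational tangle is built from $0/1$ by these moves \cite{kl}, and we draw it that way. Fractions are always in lowest terms.

\begin{lemma}\label{lem:tangle}
Suppose a labelled diagram contains the tangle $\beta/\alpha$. There are a label $m$ and an element $g$ with $mgm=g^{-1}$ such that every label in the tangle has the form $g^km$, and the four ends are labelled
\[
\begin{matrix} m&&g^{\beta}m\\ g^{\alpha}m&&g^{\alpha+\beta}m.\end{matrix}
\]
If $\alpha$ is odd, each string joins a left end to a right end.
\end{lemma}
\begin{proof}
For $0/1$, call the top and bottom labels $m$ and $gm$. Passing $g^km$ under $g^lm$ produces $g^{2l-k}m$. A half twist on the right therefore replaces the exponents $(\beta,\alpha+\beta)$ by $(\beta+\alpha,2\alpha+\beta)$ or $(\beta-\alpha,\beta)$, which amounts to replacing $\beta$ by $\beta\pm\alpha$. In the same way, a half twist at the bottom replaces $\alpha$ by $\alpha\pm\beta$. The first claim follows by induction. (A simultaneous change of the signs of $\alpha$ and $\beta$ is absorbed by inverting $g$.)

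Since $2l-k\equiv k\pmod 2$, the exponents assigned in this induction are even along one string and odd along the other. For odd $\alpha$, the two left ends thus lie on different strings.
\end{proof}

\subsection{Three Involutions}
Suppose that $x^2=z^2=(zx)^r=1$ with $r$ odd. We call $u=(zx)^{(r+1)/2}x$ the \emph{swap} of $x$ and $z$. When $r=3$ it equals $zxz$.

\begin{lemma}\label{lem:swap}
The swap satisfies $u^2=1$ and $uxu=z$. The only elements of $\langle x,z\rangle$ conjugating $x$ to $z$ are $u$ and $uz$, and the only ones conjugating $z$ to $x$ are $u$ and $ux$.
\end{lemma}
\begin{proof}
As $x$ inverts $zx$, we have $u^2=1$ and $uxu=(zx)^{r+1}x=z$. A power of $zx$ that commutes with $x$ or $z$ has square 1, and is trivial because $r$ is odd. So the centralizers of $x$ and $z$ in $\langle x,z\rangle$ are $\{1,x\}$ and $\{1,z\}$.
\end{proof}

\begin{lemma}\label{lem:collapse}
Let $r$ be prime to 6, and suppose that
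\[
x^2=y^2=z^2=(xy)^2=(yz)^3=(zx)^r=1 .
\]
Let $u$ be the swap of $x$ and $z$, and let $v=yzy$ be the swap of $z$ and $y$. If $uyu=vxv$, then $x=y=z$.
\end{lemma}
\begin{proof}
Put $t=uyu=vxv$. Since $x$ and $y$ commute,
\[
yty=y(yzy)x(yzy)y=zxz .
\]
Conjugation by $u$ exchanges $y$ with $t$ and $x$ with $z$, so also $tyt=xzx$. Multiplying the two equations gives $(yt)^3=(zx)^3$. Moreover $yt=v(zx)v$, so $(yt)^r=1=(zx)^r$. Because $r$ is prime to 3, it follows that $yt=zx$.

Now $zxz=yty=zxy$, so $y=z$. Then $(zx)^2=1$, and $x=z$ because $r$ is odd.
\end{proof}

\section{The Homotopy Spheres}\label{sec:spheres}

\subsection{The Main Computation}
Fix $s\in\Z$ and put $r=|6s+1|$. Draw $K_s$ as three tangles $T_1,T_2,T_3$ from left to right, with fractions $|s|/r$, $1/3$, and $-1/2$. The right ends of each tangle are joined without crossings to the left ends of the next, top to top and bottom to bottom, with $T_1$ following $T_3$. We call these three pairs of connecting strands the \emph{necks}.

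\begin{proposition}\label{prop:abelian}
For $K=K_s$, the group $H^+$ is abelian.
\end{proposition}
\begin{proof}
Let $Z$ be the center of $H^+$. It is normal in $H$, parity descends to $H/Z$, and $\lambda\in Z$. We will show that $H/Z$ has order 2, so that $H^+=Z$.

\smallskip
\emph{The labels.} Label the diagram in $H$. At a neck, let $h$ be the bottom label times the top label. By Lemma \ref{lem:tangle}, this product equals $g^\alpha$ on both sides of a tangle. Hence $h$ is the same at all three necks, and every label in every tangle inverts $h$. Even elements therefore commute with $h$, so $h\in Z$.

From now on we work in $H/Z$, where $h=\lambda=1$. The two strands of each neck now have the same label. Call these labels $x$, $z$, and $y$ at the necks to the left of $T_1$, $T_2$, and $T_3$, respectively. For $T_1$, Lemma \ref{lem:tangle} gives $g^r=1$ and $g^{|s|}=zx$. Thus $(zx)^r=1$. Also $g$ is a power of $zx$, since $|s|$ is prime to $r$, so all labels in $T_1$ lie in $\langle x,z\rangle$. Likewise $(yz)^3=(xy)^2=1$, and the labels in $T_2$ and $T_3$ lie in $\langle z,y\rangle$ and $\langle y,x\rangle$. In particular $x,y,z$ generate $H/Z$. Let $u$ and $v$ be the swaps of Lemma \ref{lem:collapse}. Both are odd.

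\smallskip
\emph{The longitude.} Each string of $T_1$ runs from one side to the other. By \eqref{eq:transport} and Lemma \ref{lem:swap}, its word in either direction is $u$, possibly followed by its final label. The same holds for $T_2$, with $v$ in place of $u$. The tangle $T_3$ is a clasp with two crossings. Its left string is labelled $y$ and its right string is labelled $x$. Each returns to the side it started from, after passing once under the other, so their words are $x$ and $y$, respectively.

Start at the left of $T_1$. The knot runs through $T_1$ and $T_2$, turns around in $T_3$, runs back through $T_2$ and $T_1$, and turns around in $T_3$ again. Recording labels at the necks and words over the arrows, the circuit is
\[
x\xrightarrow{\ u\ }z\xrightarrow{\ v\ }y\xrightarrow{\ x\ }y\xrightarrow{\ v\ }z\xrightarrow{\ u\ }x\xrightarrow{\ y\ }x .
\]
By \eqref{eq:transport}, any extra factor equal to the current label can be pushed to the end of the word, where it becomes $x$. Hence $\lambda=uvxvuy\cdot x^{\varepsilon}$ with $\varepsilon\in\{0,1\}$. Both $\lambda$ and $uvxvuy$ are even, so
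\begin{equation}\label{eq:longitude}
\lambda=uvxvuy .
\end{equation}

The relation $\lambda=1$ now reads $vxv=uyu$. Lemma \ref{lem:collapse} gives $x=y=z$, so $H/Z$ has order 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
The branched double cover of $K_s$ is an integer homology sphere, so Proposition \ref{prop:abelian} and Lemma \ref{lem:cover} apply.
\end{proof}

\begin{remark}
This comparison with \cite{kuhrman} is not used in any proof. Put $a=xy$, $b=yz$, $c=zx$, so that $abc=1$. In the $(2,3,r)$ triangle group, the word \eqref{eq:longitude} becomes
\[
c^{(r-1)/2}\,b\,a\,b^{-1}c^{-(r-1)/2}\,a .
\]
The word in Lemma 4.1 of \cite{kuhrman} (version dated April 2025) has $b$ and $c$ inverted. That suits the convention $cba=1$, whereas the simplification in Proposition 4.2 there uses $abc=1$. Under $abc=1$ the two words are different: for $r=7$, ours has absolute trace $4.49\ldots$ in $\operatorname{PSL}(2,\mathbb R)$ and the other has $2.80\ldots$. It is ours that has the translation length stated in \cite{kuhrman}, twice the perimeter of the triangle. For this reason we do not reuse that simplification.
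\end{remark}

\subsection{Projective Planes and Involutions}
The applications follow as in \cite{kuhrman}, from the results below. None of these results was needed for Theorem \ref{thm:spheres}.
\begin{enumerate}
\item An $\RP^2$-knot with knot group $\Z/2\Z$ is topologically unknotted \cite[Theorem A]{cop}.
\item If $\det K=1$, then $|\deg(P_+\#\rho K)|=|\deg(\rho K)|=|\deg(K)|$, where the last term is the corresponding invariant of classical knots. This value is at most 1 if the branching involution over $\rho K$ or over $P_+\#\rho K$ preserves a metric of positive scalar curvature \cite{miyazawa}.
\item The invariant $|\deg(K_s)|$ equals $4j-1$ when $r=12j-1$ or $12j-5$, and equals $4j+1$ when $r=12j+1$ or $12j+5$ \cite{kpt}. In other words, $|\deg(K_s)|=|2s+1|$.
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{thm:planes} and \ref{thm:involutions}]
The knot group of $P_+$ is $\Z/2\Z$, so by van Kampen's theorem the knot group of $P_+\#\rho K_s$ is $H$. We have shown that $H\cong\Z/2\Z$, and Theorem \ref{thm:planes} follows from (1)--(3).

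For Theorem \ref{thm:involutions}, choose $s$ with $2s+1=d$ and take the branching involutions over $\rho K_s$ and $P_+\#\rho K_s$. The first acts on a homotopy sphere $X$, and the second on $X\#\overline{\CP}{}^2$, which is a homotopy $\CP^2$ after reversing orientation. A homeomorphism of $S^4$ carrying $P_+\#\rho K_s$ to $P_+$ lifts to a topological conjugacy with complex conjugation. For $d>1$, (2) excludes invariant metrics of positive scalar curvature. The standard involutions preserve such metrics, namely the round and Fubini-Study metrics.
\end{proof}

\section{Remaining Questions}\label{sec:questions}

Until its last step, the proof of Proposition \ref{prop:abelian} uses only that the denominators of $T_1$ and $T_2$ are odd. So for coprime odd $q$ and $r$, the branched double cover of $\rho K(2,q,r)$ is a homotopy sphere whenever the group
\[
Q(q,r)=\big\langle\,x,y,z\ \big|\ x^2=y^2=z^2=(xy)^2=(yz)^q=(zx)^r=1,\ uyu=vxv\,\big\rangle
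\]
has order 2. Here $u$ and $v$ are again the two swaps. Kuhrman reports a computer verification for $K(2,5,7)$ and asks which other knots work.

\begin{question}
For which $q$ and $r$ does $Q(q,r)$ have order 2?
\end{question}

Our argument sees only fundamental groups and gives no information about smooth structures. Hughes, Kim, and Miller \cite{hkm} show that the homotopy $\CP^2$ arising from $K_1$ is standard. Kang, Park, and Taniguchi \cite{kpt2} obtain an involution of the standard $S^4$ with $|\deg|=3$ from a Cappell-Shaneson 2-knot. We leave open the following question from \cite{kuhrman}.

\begin{question}
Is $\Sigma_2(S^4,\rho K_s)$ the standard smooth 4-sphere for every $s$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bbk} S. Baader, R. Blair, and A. Kjuchukova, \emph{Coxeter groups and meridional rank of links}, Math. Ann. \textbf{379} (2021), 1533--1551.

\bibitem{brink} B. Brink, \emph{On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. \textbf{28} (1996), 465--470.

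\bibitem{bz} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.

\bibitem{cop} A. Conway, P. Orson, and M. Powell, \emph{Unknotting nonorientable surfaces}, arXiv:2306.12305.

\bibitem{fkv} S. Finashin, M. Kreck, and O. Viro, \emph{Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 157--198.

\bibitem{hkm} M. Hughes, S. Kim, and M. Miller, \emph{Branched covers of twist-roll spun knots}, arXiv:2402.11706.

\bibitem{kpt} S. Kang, J. Park, and M. Taniguchi, \emph{Cables of the figure-eight knot via real Fr{\o}yshov invariants}, arXiv:2405.09295.

\bibitem{kpt2} S. Kang, J. Park, and M. Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem{kl} L. Kauffman and S. Lambropoulou, \emph{On the classification of rational tangles}, Adv. in Appl. Math. \textbf{33} (2004), 199--237.

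\bibitem{kuhrman} J. Kuhrman, \emph{More exotic $\RP^2$-knots and homotopy spheres}, arXiv:2507.03798.

\bibitem{litherland} R. Litherland, \emph{Deforming twist-spun knots}, Trans. Amer. Math. Soc. \textbf{250} (1979), 311--331.

\bibitem{miyazawa} J. Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\end{thebibliography}

\end{document}
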